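\documentclass[conference,a4paper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{definition}{\bf Definition}
\newtheorem{remark}{\bf Remark}

\begin{document}

\title{A Short Proof for Two-Insertion/Deletion/Substitution Correcting Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Codes for DNA storage must cope with insertions, deletions, and substitutions at the same time. Pi and Zhang showed that three higher-order VT syndromes and one run count suffice to correct any two such errors, with redundancy at most $6\log_{2}n+8$. Their proof separates the errors and examines ten subcases, and a later approach of Sun and Ge partitions the sequences and reduces to burst deletions. We give a short, self-contained proof for the same codes and for every length $n$. It rests on one observation: each sign change in the difference of the run counts of two sequences costs one error in their alignment.
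\end{abstract}

\section{Introduction}\label{sec1}

Insertion/deletion/substitution (ins/del/sub) correcting codes are needed wherever symbols may be lost, gained, or altered, as in DNA storage. Their study began with Levenshtein \cite{Lev66}, who proved that the Varshamov-Tenengolts (VT) codes \cite{VT65} correct one insertion or deletion, and that a larger modulus accommodates a substitution as well. He later used runs to correct a burst of at most two deletions \cite{Lev67}.

Higher-order VT syndromes extend these ideas to two errors. They were applied to two deletions by Sima \textit{et al.} \cite{SRB20} and by Guruswami and H\aa stad \cite{GH21}, and to one deletion with substitutions by Smagloy \textit{et al.} \cite{Sma23} and Song \textit{et al.} \cite{Son22}. For two errors of arbitrary kinds, Pi and Zhang \cite{PZ24} obtained redundancy $6\log_{2}n+8$, and Sun and Ge \cite{SG24} obtained $6\log_{2}n+O(\log\log n)$.

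Other codes have since achieved smaller redundancy, with leading term $4\log_{2}n$ \cite{GSY26,XC26,LSYG26} or $3\log_{2}n$ \cite{EG26,Exp26}. The theorem of Pi and Zhang remains in use, because its checks are so easy to compute. In particular, the linear-time codes of Li \textit{et al.} \cite{LSYG26} invoke it to protect short blocks.

The proof in \cite{PZ24} first reduces to three combinations of errors. When deletions are present, it lengthens both sequences until the errors are far apart. It then classifies the errors and treats ten subcases in all. The closest later work is that of Sun and Ge \cite{SG25}. By two inductions, they partition a confusable pair into sub-pairs that are confusable under one burst of deletions, and they then analyze the effect of such a burst on the run counts. Their method also covers error models that we do not consider.

\subsection{Our Contributions}

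We reprove the main results of \cite{PZ24} (i.e., Theorem \ref{main}, Theorem \ref{code}, and Corollary \ref{red}) with the original checks and moduli, and without the assumption $n\geq 7$. The two sequences are neither modified nor partitioned into burst-deletion pairs, and the order and spacing of the errors are never examined.

The new step is to cut an alignment along anti-diagonals, counting a bisected substitution as half an error on each side. With this convention, every sign change costs a whole error (i.e., Lemma \ref{key}). Equal syndromes force three sign changes, and each end of the alignment costs half an error. This uses up all four available errors and leaves one configuration, which a single syndrome excludes.

The other ingredients are known. The codes, and the plan of bounding the sign changes of the run-count difference, are from \cite{PZ24}. The estimate \eqref{near} below is a uniform version of computations made there case by case. Lemma \ref{sign} is the sign-change principle used in \cite{SRB20,SB21}, and alignments are classical \cite{WF74}. The parity relation \eqref{basic} is recorded in \cite{SG25}, and differences of run indices along a path also appear in work on dynamic time warping \cite{BGK26}. We prove everything that we use.

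\subsection{Organization}

Section \ref{sec2} fixes notation and gives two elementary lemmas. Section \ref{sec3} states Theorem \ref{main} and derives the codes from it. Section \ref{sec4} proves Theorem \ref{main}, and Section \ref{sec5} is a brief conclusion.

\section{Preliminaries}\label{sec2}

We write $A_{2}=\{0,1\}$, $[i,j]=\{i,\ldots,j\}$, $[j]=[1,j]$, and $\mathbf{VT}_{r}^{N}=(1^{r},2^{r},\ldots,N^{r})$. The restriction of a sequence $\mathbf{z}$ to an interval $I$ is $\mathbf{z}_{I}$. The edit distance $L^{\ast}(\mathbf{x},\mathbf{y})$ is the least number of insertions, deletions, and substitutions that turn $\mathbf{x}$ into $\mathbf{y}$. A set $\mathcal{C}\subseteq A_{2}^{n}$ is a $2$-ins/del/sub correcting code if distinct codewords have edit distance at least $5$. Its redundancy is $n-\log_{2}|\mathcal{C}|$.

For a binary sequence $\mathbf{z}$ of length $m$, let $f(\mathbf{z})$ count the indices $i<m$ with $z_{i}\neq z_{i+1}$, and put $\mathbf{F}(\mathbf{z})=(f(\mathbf{z}_{[1]}),\ldots,f(\mathbf{z}_{[m]}))$.

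Throughout, $n\geq 1$, $N=n+2$, and $\mathbf{x},\mathbf{y}\in A_{2}^{n}$ are padded to $\mathbf{X}=0\mathbf{x}0$ and $\mathbf{Y}=0\mathbf{y}0$. Set $p_{0}=q_{0}=0$ and, for $i\in[N]$,
\begin{equation*}
p_{i}=f(\mathbf{X}_{[i]}),\qquad q_{i}=f(\mathbf{Y}_{[i]}),\qquad d_{i}=p_{i}-q_{i}.
\end{equation*}
Thus $\mathbf{d}=\mathbf{F}(\mathbf{X})-\mathbf{F}(\mathbf{Y})$ and $p_{1}=q_{1}=0$. Since $X_{1}=Y_{1}=0$, for $i\in[N]$ we have
\begin{equation}\label{basic}
\begin{aligned}
p_{i}-p_{i-1}&\in\{0,1\}, & p_{i}&\equiv X_{i}\pmod 2,\\
q_{i}-q_{i-1}&\in\{0,1\}, & q_{i}&\equiv Y_{i}\pmod 2.
\end{aligned}
\end{equation}
In particular, adjacent entries of $\mathbf{d}$ differ by at most $1$, and $d_{i}$ is odd exactly when $X_{i}\neq Y_{i}$.

\begin{lemma}[cf. \cite{SRB20,SB21}]\label{sign}
Let $\mathbf{z}\in\mathbb{Z}^{N}$ be non-zero and orthogonal to $\mathbf{VT}_{r}^{N}$ for $r=0,1,2$. Then there are $t_{1}<t_{2}<t_{3}<t_{4}$ with $z_{t_{k}}z_{t_{k+1}}<0$ for $k=1,2,3$.
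\end{lemma}

\begin{IEEEproof}
Otherwise the non-zero entries change sign at most twice. For each change, choose a real $\rho$ strictly between the two positions involved, and let $R(t)$ be the product of the factors $t-\rho$. The numbers $R(t)z_{t}$ with $z_{t}\neq 0$ are all positive or all negative. Yet their sum is $0$, because $\deg R\leq 2$.
\end{IEEEproof}

\begin{definition}
An \emph{alignment} is a path from $(0,0)$ to $(N,N)$ in which the step ending at a vertex $(i,j)$ is one of the following.
\begin{itemize}
\item A \emph{deletion}, starting at $(i-1,j)$.
\item An \emph{insertion}, starting at $(i,j-1)$.
\item A \emph{diagonal step}, starting at $(i-1,j-1)$. It is a \emph{match} if $X_{i}=Y_{j}$ and a \emph{substitution} otherwise.
\end{itemize}
Every step other than a match is an \emph{error}. The \emph{label} of the step ending at $(i,j)$ is $p_{i}-q_{j}$.
\end{definition}

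Exchanging $\mathbf{x}$ and $\mathbf{y}$ reflects an alignment and negates $\mathbf{d}$ and all labels.

\begin{lemma}\label{path}
If $L^{\ast}(\mathbf{x},\mathbf{y})\leq 4$, there is an alignment with at most four errors. Any such alignment has the following properties.
\begin{enumerate}
\item[(a)] Every vertex has $|i-j|\leq 2$. If equality holds at some vertex, there is no substitution.
\item[(b)] The labels start at $0$, end at $d_{N}$, and change by at most $1$ at each step. Every step with an odd label is an error.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Follow the symbols of $\mathbf{X}$ through at most four edits that produce $\mathbf{Y}$. The surviving symbols keep their order and give the diagonal steps. The other symbols of $\mathbf{X}$ and $\mathbf{Y}$ give the deletions and insertions. Distinct errors come from distinct edits, so there are at most four.

Deletions and insertions are equal in number, so there are at most two of each, and reaching $|i-j|=2$ requires two of each. This proves (a). Part (b) is immediate from \eqref{basic}.
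\end{IEEEproof}

\section{Main Results}\label{sec3}

For $n\geq 7$, the three statements in this section are due to Pi and Zhang \cite{PZ24}.

\begin{theorem}\label{main}
Suppose that $\mathbf{x},\mathbf{y}\in A_{2}^{n}$ have $L^{\ast}(\mathbf{x},\mathbf{y})\leq 4$, $f(\mathbf{X})=f(\mathbf{Y})$, and
\begin{equation}\label{mom}
(\mathbf{F}(\mathbf{X})-\mathbf{F}(\mathbf{Y}))\cdot\mathbf{VT}_{r}^{n+2}=0\quad\text{for } r=0,1,2.
\end{equation}
Then $\mathbf{x}=\mathbf{y}$.
\end{theorem}

We postpone the proof to Section \ref{sec4} and first show that the equalities can be replaced by congruences.

\begin{theorem}\label{code}
For integers $k_{1},k_{2},k_{3},k_{4}$, let $\mathcal{C}_{k_{1},k_{2},k_{3},k_{4}}$ consist of all $\mathbf{x}\in A_{2}^{n}$ with
\begin{equation*}
\begin{cases}
\mathbf{F}(\mathbf{X})\cdot\mathbf{VT}_{0}^{n+2}\equiv k_{1}\pmod{4n},\\
\mathbf{F}(\mathbf{X})\cdot\mathbf{VT}_{1}^{n+2}\equiv k_{2}\pmod{2n^{2}},\\
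\mathbf{F}(\mathbf{X})\cdot\mathbf{VT}_{2}^{n+2}\equiv k_{3}\pmod{2n^{3}},\\
f(\mathbf{X})\equiv k_{4}\pmod{9}.
\end{cases}
\end{equation*}
Then $\mathcal{C}_{k_{1},k_{2},k_{3},k_{4}}$ is a $2$-ins/del/sub correcting code.
\end{theorem}

\begin{IEEEproof}
Let $\mathbf{x},\mathbf{y}$ be codewords with $L^{\ast}(\mathbf{x},\mathbf{y})\leq 4$, aligned as in Lemma \ref{path}. At most four labels are odd, so $|d_{N}|\leq 8$. The last congruence gives $d_{N}=0$.

We claim that $|d_{t}|\leq 4$ for all $t$. If not, we may assume $d_{t}\geq 5$ by symmetry. Choose a step ending at a vertex $(t,j)$. If $j\leq t$, its label is at least $5$, so the labels pass through $1,3,5,3,1$, giving five errors. If $j>t$, its label is at least $d_{t}-2\geq 3$. Up to $(t,j)$ there are then an insertion and two steps that raise the label to $1$ and to $3$. After $(t,j)$ there are a deletion and a step that lowers the label to $1$. Insertions never raise the label and deletions never lower it, so these are again five distinct errors. The claim follows.

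Put $S_{r}=\mathbf{d}\cdot\mathbf{VT}_{r}^{N}=\sum_{t=2}^{n+1}t^{r}d_{t}$. As $|d_{2}|\leq 1$, we have $|S_{0}|<4n$, and hence $S_{0}=0$. Therefore
\begin{equation*}
|S_{1}|=\Bigl|\sum_{t=2}^{n+1}(t-2)d_{t}\Bigr|\leq 2n(n-1)<2n^{2},
\end{equation*}
and hence $S_{1}=0$. In turn,
\begin{equation*}
|S_{2}|=\Bigl|\sum_{t=2}^{n+1}(t-2)^{2}d_{t}\Bigr|\leq\frac{4n^{3}}{3}<2n^{3},
\end{equation*}
and hence $S_{2}=0$. Theorem \ref{main} now gives $\mathbf{x}=\mathbf{y}$.
\end{IEEEproof}

\begin{corollary}\label{red}
For every $n$, one of the codes in Theorem \ref{code} has redundancy at most $6\log_{2}n+8$.
\end{corollary}

\begin{IEEEproof}
These codes partition $A_{2}^{n}$ into at most $144n^{6}<2^{8}n^{6}$ classes. Take a largest class.
\end{IEEEproof}

\section{Proof of Theorem \ref{main}}\label{sec4}

Assume the hypotheses of Theorem \ref{main}. Fix an alignment with at most four errors and draw it as a polygonal line in the $(u,v)$-plane. An insertion or deletion increases $u+v$ by $1$, and a diagonal step increases it by $2$. So for each $t\in[N]$, the alignment meets the line
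\begin{equation*}
u+v=2t-1
\end{equation*}
in exactly one point $P_{t}$, which is a vertex or the midpoint of a diagonal step. If $P_{t}$ lies on $u=v$, it is the midpoint of the step comparing $X_{t}$ with $Y_{t}$.

Let $w_{t}$ be the number of errors before $P_{t}$, where a substitution with midpoint $P_{t}$ counts as $\frac12$.

\subsection{Each Sign Change Costs One Error}

\begin{lemma}\label{key}
If $t<t'$ and $d_{t}d_{t'}<0$, then $w_{t'}-w_{t}\geq 1$.
\end{lemma}

\begin{IEEEproof}
If the arc from $P_{t}$ to $P_{t'}$ contains an insertion or a deletion, we are done. Otherwise it lies on a line $u-v=s$. By symmetry and Lemma \ref{path}(a), we may assume $s\in\{0,1,2\}$.

Consider the diagonal steps of which the arc covers at least half. The first contains $P_{t}$, so it ends at a vertex $(i,j)$ with $2t-1\leq i+j\leq 2t+1$. Since $i\geq j$, this gives $j\leq t\leq i$. By \eqref{basic}, its label is
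\begin{equation}\label{near}
p_{i}-q_{j}=d_{t}+(p_{i}-p_{t})+(q_{t}-q_{j})\in[d_{t},d_{t}+s].
\end{equation}
Likewise, the label of the last step lies in $[d_{t'},d_{t'}+s]$. Thus one of these two labels is at least $1$ and the other is at most $s-1$. By Lemma \ref{path}(b), every integer in $[s-1,1]$ is the label of a step under consideration. In particular, one of these steps has label $1$ and is therefore a substitution.

By Lemma \ref{path}(a), this rules out $s=2$. If $s=1$, then $P_{t}=(t,t-1)$ and $P_{t'}=(t',t'-1)$ are vertices, so the substitution contributes $1$ to $w_{t'}-w_{t}$. If $s=0$, the label $-1$ gives a second substitution, and each of the two contributes at least $\frac12$.
\end{IEEEproof}

\subsection{Four Errors Are Not Enough}

Suppose that $\mathbf{x}\neq\mathbf{y}$. Then $\mathbf{d}$ has an odd entry, so by \eqref{mom} and Lemma \ref{sign} there are $t_{1}<t_{2}<t_{3}<t_{4}$ at which $\mathbf{d}$ is non-zero with alternating signs.

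At least half an error lies before $P_{t_{1}}$, since otherwise $\mathbf{X}_{[t_{1}]}=\mathbf{Y}_{[t_{1}]}$ and $d_{t_{1}}=0$. At least half an error lies after $P_{t_{4}}$, since otherwise $\mathbf{X}_{[t_{4},N]}=\mathbf{Y}_{[t_{4},N]}$ and $d_{t_{4}}=d_{N}=0$. Hence $w_{t_{1}}\geq\frac12$ and $w_{t_{4}}\leq\frac72$, and Lemma \ref{key} forces
\begin{equation*}
(w_{t_{1}},w_{t_{2}},w_{t_{3}},w_{t_{4}})=\left(\tfrac12,\tfrac32,\tfrac52,\tfrac72\right).
\end{equation*}
None of these values is an integer, so each $P_{t_{k}}$ bisects a substitution. These four substitutions are all the errors. The alignment therefore stays on $u=v$, and $d_{t}$ is odd exactly for $t\in\{t_{1},t_{2},t_{3},t_{4}\}$.

Take any maximal interval on which $\mathbf{d}$ is non-zero. Since $d_{1}=d_{N}=0$ and adjacent entries differ by at most $1$, the entries in this interval have one sign, and those at its two ends equal $\pm1$. So both ends are among the $t_{k}$, and they coincide because the signs at the $t_{k}$ alternate. Thus the only non-zero entries of $\mathbf{d}$ are $(d_{t_{1}},d_{t_{2}},d_{t_{3}},d_{t_{4}})=\pm(-1,1,-1,1)$, and
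\begin{equation*}
|\mathbf{d}\cdot\mathbf{VT}_{1}^{N}|=(t_{2}-t_{1})+(t_{4}-t_{3})>0.
\end{equation*}
This contradicts \eqref{mom} and proves Theorem \ref{main}. \hfill$\blacksquare$

\begin{remark}
Counting sign changes alone cannot exclude the last configuration. The pair $\mathbf{X}=0111001110$, $\mathbf{Y}=0010000100$ from \cite{PZ24} differs in four positions and has $\mathbf{d}=(0,1,0,-1,0,0,1,0,-1,0)$.
\end{remark}

\section{Conclusion}\label{sec5}

Along an alignment, the difference of the run counts moves by at most $1$ per step and is odd only at errors. This fact both charges one error to each sign change and bounds the syndromes. The correctness of the Pi--Zhang codes then follows from the equality case of the count $\frac12+1+1+1+\frac12=4$, with no classification of error patterns.

\begin{thebibliography}{99}

\bibitem{Lev66}
V. I. Levenshtein, ``Binary codes capable of correcting deletions, insertions, and reversals,'' \emph{Soviet Physics Doklady}, vol. 10, no. 8, pp. 707--710, 1966.

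\bibitem{VT65}
R. R. Varshamov and G. M. Tenengolts, ``Codes which correct single asymmetric errors,'' \emph{Avtomatika i Telemekhanika}, vol. 26, no. 2, pp. 288--292, 1965.

\bibitem{Lev67}
V. I. Levenshtein, ``Asymptotically optimum binary code with correction for losses of one or two adjacent bits,'' \emph{Problemy Kibernetiki}, vol. 19, pp. 293--298, 1967.

\bibitem{SRB20}
J. Sima, N. Raviv, and J. Bruck, ``Two deletion correcting codes from indicator vectors,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, no. 4, 2020.

\bibitem{GH21}
V. Guruswami and J. H\aa stad, ``Explicit two-deletion codes with redundancy matching the existential bound,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, no. 10, 2021.

\bibitem{Sma23}
I. Smagloy, L. Welter, A. Wachter-Zeh, and E. Yaakobi, ``Single-deletion single-substitution correcting codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 69, no. 12, 2023.

\bibitem{Son22}
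W. Song, N. Polyanskii, K. Cai, and X. He, ``Systematic codes correcting multiple-deletion and multiple-substitution errors,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, no. 10, pp. 6402--6416, 2022.

\bibitem{PZ24}
Y. Pi and Z. Zhang, ``Two-insertion/deletion/substitution correcting codes,'' arXiv:2401.11231, 2024.

\bibitem{SG24}
Y. Sun and G. Ge, ``Binary codes for correcting two edits,'' arXiv:2403.11766, 2024.

\bibitem{GSY26}
R. Gabrys, S. Singhvi, and E. Yaakobi, ``Making every edit count: Efficient binary edit correction at the Gilbert-Varshamov bound,'' arXiv:2611.04023, 2026.

\bibitem{XC26}
H. Xie and Z. Chen, ``Explicit edit codes via multicoloring,'' arXiv:2611.16835, 2026.

\bibitem{LSYG26}
Y. Li, Y. Sun, Z. Ye, and G. Ge, ``Two-edit correcting codes approaching the GV bound with linear-time encoding and decoding,'' arXiv:2612.34138, 2026.

\bibitem{EG26}
E. En Gad, ``Polynomially larger deletion codes by linear hashing of substring counts,'' arXiv:2609.19493, 2026.

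\bibitem{Exp26}
``Explicit codes correcting $t$ edits with redundancy coefficient $2t-1$,'' arXiv:2612.29627, 2026.

\bibitem{SG25}
Y. Sun and G. Ge, ``Correcting errors through partitioning and burst-deletion correction,'' arXiv:2506.07609, 2025.

\bibitem{SB21}
J. Sima and J. Bruck, ``On optimal $k$-deletion correcting codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, no. 6, 2021.

\bibitem{WF74}
R. A. Wagner and M. J. Fischer, ``The string-to-string correction problem,'' \emph{J. ACM}, vol. 21, no. 1, pp. 168--173, 1974.

\bibitem{BGK26}
I. Boneh, S. Golan, and T. Kociumaka, ``Dynamic time warping in the low-distance regime,'' arXiv:2609.40249, 2026.

\end{thebibliography}

\end{document}
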